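# Small stationary sets without pcf theory

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 From covering families to stationary sets**

[A new proof is given of Shelah's theorem that $[\lambda]^{<\kappa}$ has a stationary subset of size $\mathrm{cf}([\lambda]^{<\kappa},\subseteq)$. It quotes no pcf theory and uses no club guessing.]

**§2 The filters $\mathcal D_{(\bar C,\bar{\mathcal P})}(\lambda)$**

[The same lemma puts a set of that size in each of these filters. Sections 1 and 2 together prove all of [Sh 420, Theorem 2.6], the theorem this note simplifies.]

**§3 Stationary sets in $I[\lambda]$**

[The other principal result of [Sh 420] is proved from scratch, with club guessing included. Here the ideas are Shelah's and only the presentation is shorter.]

## §1 From Covering Families to Stationary Sets

Shelah [Sh 420, 2.6] proved that four cardinals coincide: $\mathrm{cf}([\lambda]^{<\kappa},\subseteq)$, $\mathrm{cov}(\lambda,\kappa,\kappa,2)$, the least size of a stationary subset of $[\lambda]^{<\kappa}$, and the least size of a member of $\mathcal D_{(\bar C,\bar{\mathcal P})}(\lambda)$. The first two agree by definition. This section treats the third and §2 the fourth.

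Shelah's proof takes a chain of models of length $\kappa^+$, guesses a club of $\kappa^+$, and recovers a small model from the characteristic function of the chain. To count characteristic functions it quotes four things from [Sh:g]: the pcf generators, special cofinal sequences, a representation by finite maxima, and the bound $\max\mathrm{pcf}\le\mathrm{cov}$.

We keep the idea of recovering a model and make two changes.

1. The characteristic functions are counted using one sequence, built directly from the covering family (1.5, 1.6).
2. Ladders are rounded up into a member of the covering family. Nothing then has to be guessed, and a chain of length $\kappa$ suffices (1.8).

**1.1 Convention.**

(a) $\kappa$ is regular and uncountable, $\lambda\ge\kappa$ is a cardinal, and $\mu=\mathrm{cf}([\lambda]^{<\kappa},\subseteq)$. Thus $\mu\ge\lambda$. In §§1–2, $\theta$ is $\kappa$ or $\kappa^+$.

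(b) $\mathfrak B=(\mathcal H(\chi),\in,<^*)$, where $\chi=\beth_{\omega+1}(\lambda)$ and $<^*$ is a well-ordering.

(c) $Q=\{q_\xi:\xi<\mu\}$ is cofinal in $[\lambda]^{<\kappa}$. For $0<\delta\le\lambda$, the map $e_\delta:\mathrm{cf}(\delta)\to\delta$ is increasing, continuous and cofinal; successors have cofinality $1$. We take the $<^*$-first such sequences, so they lie in every elementary submodel of $\mathfrak B$ containing $\kappa$ and $\lambda$.

(d) $M\prec\mathfrak B$ has size $\mu$ and $\mu+1\subseteq M$. Hence $Q\subseteq M$.

**1.2 Theorem.** *$M\cap[\lambda]^{<\kappa}$ is stationary. Since stationary sets are cofinal, the least size of a stationary subset of $[\lambda]^{<\kappa}$ is $\mu$.*

**1.3 Definition.** A *$\theta$-chain* is an increasing continuous sequence $\langle N_\alpha:\alpha<\theta\rangle$ of elementary submodels of $\mathfrak B$ of size $<\theta$, with $\kappa,\lambda\in N_0$ and $\langle N_\beta:\beta\le\alpha\rangle\in N_{\alpha+1}$.

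We write $N$ for its union. For an ordinal $\gamma\in N$, let $h(\gamma)$ be the least ordinal above every member of $N\cap\gamma$.

**1.4 Observation.** *For a $\theta$-chain and an ordinal $\gamma\in N$:*

1) *$\theta\subseteq N$, so every member of $N$ of size $\le\theta$ is a subset of $N$.*

2) *If $\mathrm{cf}(\gamma)\le\theta$, then $h(\gamma)=\gamma$.*

3) *If $\mathrm{cf}(\gamma)\ge\theta$, then $\mathrm{cf}(h(\gamma))=\theta$, and a tail of $\langle\sup(N_\alpha\cap\gamma):\alpha<\theta\rangle$ enumerates a club of $h(\gamma)$ included in $N$.*

*Proof.* Part (1) holds because $\alpha\in N_{\alpha+1}$, and (2) follows from (1). For (3), once $\gamma\in N_\alpha$, both $\sup(N_\alpha\cap\gamma)$ and its successor lie in $N_{\alpha+1}\cap\gamma$. $\square_{1.4}$

For the next claim, fix $a\subseteq\lambda+1$ of size $<\kappa$ whose members all have cofinality $>\theta$. Let $\Pi=\prod_{\gamma\in a}\gamma$, ordered pointwise. It is closed under suprema of at most $\theta$ functions. Write $[f<g]=\{\gamma\in a:f(\gamma)<g(\gamma)\}$.

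Given $\langle g_\eta:\eta<\xi\rangle$ in $\Pi$, call $f$ *$\xi$-dominated on $b$* if $b\subseteq\bigcup_{\eta\in u}[f<g_\eta]$ for some finite $u\subseteq\xi$. Put
$$J_\xi=\{b\subseteq a:\text{every }f\in\Pi\text{ is }\xi\text{-dominated on }b\}.$$
These families increase with $\xi$ and are closed under subsets and finite unions, and $J_0=\{\emptyset\}$.

**1.5 Claim.** *There is a sequence $\langle g_\xi:\xi\le\mu\rangle$ in $\Pi$ such that:*

(a) *$a\in J_\mu$;*

(b) *$[g_\xi<g_\eta]\in J_\xi$ whenever $\eta\le\xi$;*

(c) *if $0<\mathrm{cf}(\xi)\le\theta$, then $g_\eta\le g_\xi$ for all $\eta$ in some closed cofinal subset of $\xi$;*

(d) *if $\mathrm{cf}(\xi)=\theta$, then $g_\xi\le\sup_{\eta\in C}g_\eta$ for every club $C$ of $\xi$.*

*Proof.* Define $f_\xi\in\Pi$ by $f_\xi(\gamma)=\sup(q_\xi\cap\gamma)+1$. If $q_\xi$ includes the range of $f\in\Pi$, then $f<f_\xi$ everywhere. So setting $g_0=0$ and $g_{\xi+1}=\max(g_\xi,f_\xi)$ secures (a), and also (c) at successors.

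For limit $\xi$ with $\mathrm{cf}(\xi)\le\theta$, let $g_\xi=\sup_{\eta\in C}g_\eta$, where $C$ is a club of $\xi$ of order type $\mathrm{cf}(\xi)$. When $\mathrm{cf}(\xi)=\theta$, choose $C$ as follows. For each $\gamma\in a$ take such a club minimizing the supremum at $\gamma$, and intersect these fewer than $\theta$ clubs. This secures (c) and (d).

In these cases (b) follows from (c). Given $\eta<\xi$, pick $\zeta\in[\eta,\xi)$ with $g_\zeta\le g_\xi$. Then $[g_\xi<g_\eta]\subseteq[g_\zeta<g_\eta]\in J_\zeta$.

Finally let $\mathrm{cf}(\xi)>\theta$, and suppose no choice of $g_\xi$ satisfies (b). Build a weakly increasing sequence $\langle r_i:i<\theta\rangle$ in $\Pi$, starting at $0$ and taking suprema at limits. Given $r_i$, there is $\eta_i<\xi$ with
$$b_i=[r_i<g_{\eta_i}]\notin J_\xi .$$
Choose $r_{i+1}\ge r_i$ that is not $\xi$-dominated on $b_i$.

Take $\eta<\xi$ above all the $\eta_i$. The sets $[r_i<g_\eta]$ decrease with $i$, and $|a|<\theta$, so $[r_i<g_\eta]=[r_{i+1}<g_\eta]$ for some $i$. For this $i$,
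$$b_i\subseteq[r_{i+1}<g_\eta]\cup[g_\eta<g_{\eta_i}].$$
The last set is in $J_\eta$ by (b). So $r_{i+1}$ is $\xi$-dominated on $b_i$, a contradiction. $\square_{1.5}$

**1.6 Lemma.** *For any $\theta$-chain, if $a\in M\cap N$ is a subset of $\lambda+1$ of size $<\kappa$, then $h\restriction a\in M$.*

*Proof.* By 1.4(2) we may assume that all members of $a$ have cofinality $>\theta$. Let $\langle g_\xi:\xi\le\mu\rangle$ be the $<^*$-first sequence as in 1.5. It lies in $M\cap N$, so every $g_\xi$ is in $M$. Since $a\subseteq N$, every function in $\Pi\cap N$ is below $h$ on $a$.

We prove the following by induction on $\xi\in N\cap(\mu+1)$. The case $\xi=\mu$, $b=a$ is the lemma.

$(*)_\xi$ If $b\in J_\xi\cap N$, then some $g\in\Pi\cap M$ satisfies $g\le h$ on $a$ and $g=h$ on $b$.

For $b=\emptyset$ take $g=0$. Otherwise $\xi>0$. Put $\delta=h(\xi)$. Then:

$\odot$ $\ g_\delta\le h$ on $a$, and $g_\eta\le g_\delta$ for cofinally many $\eta$ in $N\cap\xi$.

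[Why? If $\mathrm{cf}(\xi)\le\theta$, then $\delta=\xi\in N$. So $g_\delta\in N$, and the second assertion follows from 1.5(c) by elementarity. Otherwise $\mathrm{cf}(\delta)=\theta$ and $N$ includes a club $C$ of $\delta$. By 1.5(d), $g_\delta\le\sup_{\eta\in C}g_\eta\le h$. Also $C$ meets the club of 1.5(c) cofinally.]

As $|a|<\theta$, for large enough $\alpha<\theta$ the function $f(\gamma)=\sup(N_\alpha\cap\gamma)$, which lies in $\Pi\cap N$, satisfies
$$g_\delta(\gamma)<h(\gamma)\ \Longrightarrow\ g_\delta(\gamma)\le f(\gamma)\qquad(\gamma\in a).\tag{1}$$
Since $b\in J_\xi$, elementarity gives a finite $u\subseteq N\cap\xi$ with $b\subseteq\bigcup_{\zeta\in u}[f<g_\zeta]$. By $\odot$, choose $\eta\in N\cap\xi$ with $\eta\ge\max u$ and $g_\eta\le g_\delta$. Let
$$b'=b\setminus[f<g_\eta].$$
Then $b'\in N$ and $b'\subseteq\bigcup_{\zeta\in u}[g_\eta<g_\zeta]$, so $b'\in J_\eta$ by 1.5(b). Let $g'$ be given for $b'$ by $(*)_\eta$.

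On $b\setminus b'$ we have $f<g_\eta\le g_\delta$, so $g_\delta=h$ there by (1) and $\odot$. Hence $g=\max(g',g_\delta)$ is as required. $\square_{1.6}$

**1.7 Observation.** *Suppose $\lambda\in x\subseteq y\subseteq\lambda+1$, and $x$ meets $[\beta,\gamma)$ whenever $\gamma\in x$ and $\beta\in y\cap\gamma$. Then $x=y$.*

*Proof.* Given $\beta\in y\setminus x$, the hypothesis fails for $\gamma=\min(x\setminus\beta)$. $\square_{1.7}$

**1.8 Claim.** *For every $\kappa$-chain, $N_\alpha\cap\lambda\in M$ for a club of $\alpha<\kappa$.*

*Proof.* For $0<\gamma\in N\cap(\lambda+1)$ and $j<\mathrm{cf}(h(\gamma))$, let
$$F(\gamma,j)=\min\bigl(N\setminus e_{h(\gamma)}(j)\bigr).$$
By 1.4, $\mathrm{cf}(h(\gamma))\le\kappa$. For fixed $\gamma$ the values $F(\gamma,j)$ form a cofinal subset of $N\cap\gamma$. The chain is continuous and its members have size $<\kappa$. So for a club of $\alpha<\kappa$, the set $y=N_\alpha\cap(\lambda+1)$ satisfies:

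(i) $F(\gamma,j)\in y$ whenever $\gamma\in y$, $j<\alpha$ and $F(\gamma,j)$ is defined;

(ii) if $\beta<\gamma$ are in $y$, then $\beta\le F(\gamma,j)$ for some $j<\alpha$.

Fix such an $\alpha$. Since $N_\alpha\in N$, some $q\in Q\cap N$ includes $N_\alpha\cap\lambda$. Put $a=q\cup\{\lambda\}$. Then $a\in M\cap N$ and
$$y\subseteq a\subseteq N .$$
For $\gamma,j$ as in (i), the least member of $N$ that is $\ge e_{h(\gamma)}(j)$ lies in $y$, and hence in $a$. Therefore
$$F(\gamma,j)=\min\bigl(a\setminus e_{h(\gamma)}(j)\bigr).\tag{2}$$

Let $x$ be the closure of $\{\lambda\}$ under the operations on the right of (2), for $j<\alpha$. By (i), $x\subseteq y$. By (ii) and 1.7, $x=y$. But $x$ is defined from $a$, $\alpha$, $h\restriction a$ and the maps $e_\delta$, and $h\restriction a\in M$ by 1.6. So $y\in M$. $\square_{1.8}$

*Proof of 1.2.* Recall the following standard fact.

$\oplus$ If $K\prec\mathfrak B$, $|K|<\kappa$, $K\cap\kappa\in\kappa$, and $Z\in K$ is a club of $[\lambda]^{<\kappa}$, then $K\cap\lambda\in Z$.

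Indeed, $K\cap\lambda$ is the union of the directed family $Z\cap K$.

Given a club $Z$, take a $\kappa$-chain with $Z\in N_0$. For a club of $\alpha$ we have $N_\alpha\cap\kappa\in\kappa$ and, by 1.8, $N_\alpha\cap\lambda\in M$. For such $\alpha$, $N_\alpha\cap\lambda\in Z\cap M$. $\square_{1.2}$

**1.9 Remark.**

1) The statement of 1.6 is a known consequence of pcf theory, and it is used in [Sh 420]. Minimizing over clubs, as in 1.5(d), is Shelah's device; see [Sh:g, VIII] and [AbMa10, §5]. The stabilization argument in 1.5 is modelled on his proof that the pcf ideals have directed quotients. The saving comes from defining $J_\xi$ from the sequence under construction, so that ultrafilters, true cofinalities and generators never appear.

2) Recovering a model from cofinal subsets, as in 1.7, also goes back to Shelah [Sh:g, IX]. Rounding a ladder into a set is familiar from club guessing. Its use in (2), with a covering set $a$ between $y$ and $N$, is what makes guessing unnecessary.

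3) Shioya [Shi08] published another proof of Shelah's theorem. As I recall it, that proof also goes through pcf theory; I have not compared the texts.

4) Some recent work is related in method. Golshani [Go26] replaces pcf theorems by arguments about pointwise cofinality at $\aleph_\omega$, assuming $2^{\aleph_0}<\aleph_\omega$. Eisworth [Ei26] obtains covering theorems directly from pcf generators. Golshani and Shelah [GoSh26] use generators to build small closed cofinal subsets of products. None of these results is used here.

## §2 The Filters $\mathcal D_{(\bar C,\bar{\mathcal P})}(\lambda)$

In this section $\theta=\kappa^+\le\lambda$. We first recall [Sh 420, 2.1 and 2.4].

**2.1 Definition.** $(\bar C,\bar{\mathcal P})\in\mathcal T^*[\theta,\kappa]$ means the following.

(a) $\bar C=\langle C_\delta:\delta\in S\rangle$, where $S\subseteq\theta$ is a stationary set of limit ordinals. Each $C_\delta$ is unbounded in $\delta$ and has size $<\kappa$. Every club of $\theta$ includes some $C_\delta$.

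(b) $\mathcal P_\delta$ is a family of fewer than $\kappa$ bounded subsets of $C_\delta$, with union $C_\delta$.

(c) $\mathcal P=\{\emptyset\}\cup\bigcup_{\delta\in S}\mathcal P_\delta$ has a list $\langle b_i:i<\theta\rangle$ with $b_i\subseteq i$ and $\mathcal P_\delta\subseteq\{b_i:i<\delta\}$.

(d) $\mathcal P$ carries a partial order $\sqsubseteq$ that implies inclusion. Each $\mathcal P_\delta$ is directed under it, and each member of $\mathcal P$ has fewer than $\kappa$ predecessors.

**2.2 Definition.** For $p\in\mathcal H(\chi)$, a *$p$-system* is a family $\langle N_\alpha,N^*_b:\alpha<\theta,\ b\in\mathcal P\rangle$ such that:

(i) $\langle N_\alpha:\alpha<\theta\rangle$ is a $\theta$-chain and $p\in N_0$;

(ii) $N^*_b\prec\mathfrak B$, $|N^*_b|<\kappa$, $N^*_b\cap\kappa\in\kappa$ and $b\cup\{p,\kappa,\lambda\}\subseteq N^*_b$, and $c\sqsubseteq b$ implies $N^*_c\subseteq N^*_b$;

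(iii) for $\alpha\in b$, the model $N^*_b$ contains $b\cap\alpha$ and
$$s(b,\alpha)=\langle N_\beta,N^*_{b_i}:\beta\le\alpha,\ i\le\alpha,\ b_i\sqsubseteq b\rangle;$$

(iv) $\langle N_\beta,N^*_{b_i}:\beta\le\alpha,\ i\le\alpha+1\rangle\in N_{\alpha+1}$.

Put $K_\delta=\bigcup_{b\in\mathcal P_\delta}N^*_b$. By directedness, $K_\delta\prec\mathfrak B$, $|K_\delta|<\kappa$ and $K_\delta\cap\kappa\in\kappa$.

A set $Y\subseteq[\lambda]^{<\kappa}$ belongs to $\mathcal D_{(\bar C,\bar{\mathcal P})}(\lambda)$ if there is $p$ with the following property: for every $p$-system there is a club $E\subseteq\theta$ such that $K_\delta\cap\lambda\in Y$ whenever $\delta\in S$ and $C_\delta\subseteq E$.

*Remark.* I have merged the orders of [Sh 420, 2.1] into one and used it in (ii) and (iii). I read the bound in clause (ix) of that definition as "$<\kappa$". Clause (xi) of [Sh 420, 2.4], listed there as a consequence of the others, is omitted. These readings matter only for the existence of systems. The upper bound in 2.4 below does not depend on them.

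**2.3 Claim.** *For every $\theta$-chain there is a club $E\subseteq\theta\setminus\kappa$ of limit ordinals such that $K\cap\lambda\in M$ whenever:*

(a) *$C\in M$ is an unbounded subset of a limit ordinal $\delta<\theta$, and $C\subseteq E$;*

(b) *$K\prec\mathfrak B$, $|K|<\kappa$, $K\cap\kappa\in\kappa$ and $\kappa,\lambda\in K$;*

(c) *$K\subseteq N_\delta$, and $N_\alpha\in K$ for all $\alpha\in C$.*

*Proof.* Two increasing continuous cofinal maps from $\theta$ into the same ordinal agree on a club. So 1.4(3) and a diagonal intersection give $E$ such that
$$e_{h(\gamma)}(\alpha)=\sup(N_\alpha\cap\gamma)\quad\text{for }\alpha\in E,\ \gamma\in N_\alpha\cap(\lambda+1),\ \mathrm{cf}(\gamma)\ge\theta.\tag{3}$$
Note that $\kappa\subseteq N_\alpha$ for $\alpha\in E$.

Given $C$ and $K$, put $y=K\cap(\lambda+1)$ and $\iota=K\cap\kappa$. The set $N_\delta\cap\lambda$ is the union of an increasing $\kappa$-sequence of sets of size $<\kappa$, and such a sequence exists in $N$. One of its terms includes $K\cap\lambda$, and hence so does some $q\in Q\cap N$. Let $a=q\cup\{\lambda\}$. Then $y\subseteq a$, and $h\restriction a\in M$ by 1.6.

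By recursion on $\alpha\in C$, let $x_\alpha$ be the closure of
$$\{\lambda\}\cup\{e_{h(\gamma)}(\beta):\beta\in C\cap\alpha,\ \gamma\in x_\beta,\ \mathrm{cf}(\gamma)\ge\theta\}$$
under the maps $\gamma\mapsto e_\gamma(j)$, for $\mathrm{cf}(\gamma)\le\kappa$ and $j<\min(\iota,\mathrm{cf}(\gamma))$. The sets $x_\alpha$ increase with $\alpha$.

By induction, $x_\alpha\subseteq y\cap N_\alpha$.

[Why? By (3), each displayed $e_{h(\gamma)}(\beta)$ equals $\sup(N_\beta\cap\gamma)$, which lies in $K\cap N_{\beta+1}$. Both $K$ and $N_\alpha$ include $\iota$, so both are closed under the maps used.]

Let $x=\bigcup_{\alpha\in C}x_\alpha$. As $x\subseteq a$, this set is defined from $h\restriction a$, $C$, $\iota$ and the maps $e_\gamma$. Hence $x\in M$.

It remains to check the hypothesis of 1.7. Let $\gamma\in x$ and $\beta\in y\cap\gamma$.

- If $\mathrm{cf}(\gamma)\le\kappa$, the least $j$ with $e_\gamma(j)\ge\beta$ lies in $K\cap\kappa=\iota$. So $e_\gamma(j)\in x\cap[\beta,\gamma)$.
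- Otherwise choose $\alpha\in C$ with $\gamma\in x_\alpha$ and $\beta\in N_\alpha$. By (3), $e_{h(\gamma)}(\alpha)\in[\beta,\gamma)$, and this ordinal enters $x$ at the next point of $C$.

Thus $y=x\in M$. $\square_{2.3}$

**2.4 Theorem.** *For every $(\bar C,\bar{\mathcal P})\in\mathcal T^*[\kappa^+,\kappa]$, the least size of a member of $\mathcal D_{(\bar C,\bar{\mathcal P})}(\lambda)$ is $\mu$.*

*Proof. Upper bound.* Choose $M$ in 1.1 with $\bar C\in M$. Given any system, take $E$ from 2.3, and suppose $C_\delta\subseteq E$. We check the hypotheses of 2.3 for $C_\delta$ and $K_\delta$.

First, $C_\delta\in M$. By 2.2(iii), $N_\alpha\in K_\delta$ for $\alpha\in C_\delta$. For $b\in\mathcal P_\delta$, 2.1(c) and 2.2(iv) give $N^*_b\in N_\delta$, and so $N^*_b\subseteq N_\delta$ because $\kappa\subseteq N_\delta$. Thus $K_\delta\subseteq N_\delta$.

By 2.3, $K_\delta\cap\lambda\in M$. So $M\cap[\lambda]^{<\kappa}$ belongs to the filter.

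*Lower bound.* We first note that $p$-systems exist for every $p$.

[Why? At stage $i<\theta$, let $N^*_{b_i}$ be the least elementary submodel of $\mathfrak B$ that has transitive intersection with $\kappa$ and contains $p,\kappa,\lambda$, together with $\alpha$, $c\cap\alpha$ and $s(c,\alpha)$ for all $\alpha\in c\sqsubseteq b_i$. These objects are already defined, since $\alpha<i$. There are fewer than $\kappa$ of them, so the model has size $<\kappa$. The definition depends only on the set $b_i$ and is monotone in $\sqsubseteq$. Then choose $N_i$ to satisfy 2.2(i) and (iv).]

Let $Y$ be in the filter, with witness $p$, and let $Z$ be a club of $[\lambda]^{<\kappa}$. A $\langle p,Z\rangle$-system is also a $p$-system, so by 2.1(a) some $K_\delta\cap\lambda$ lies in $Y$. By $\oplus$ it lies in $Z$. Hence $Y$ is stationary, and $|Y|\ge\mu$. $\square_{2.4}$

Theorems 1.2 and 2.4 together give the equality of all four cardinals in [Sh 420, 2.6].

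## §3 Stationary Sets in $I[\lambda]$

This section is independent of §§1–2 and proves [Sh 420, 1.5 and 1.6]. Its three ingredients are Shelah's: dropping ladders into a club [Sh 365], filtrations at successors of regular cardinals [Sh 351], and copying a guessing sequence from $\kappa^{++}$ [Sh 420]. See also [Ei10, §3]. I claim no new idea here.

Now $\kappa$ is any infinite regular cardinal and $\lambda>\kappa^+$ is regular. Let $S^\lambda_\kappa=\{\delta<\lambda:\mathrm{cf}(\delta)=\kappa\}$, and let the maps $e_\delta$ be as in 1.1(c). We write $\mathrm{acc}(c)$ for the accumulation points of $c$ that lie in $c$, and $\mathrm{nacc}(c)=c\setminus\mathrm{acc}(c)$.

**3.1 Definition.** A *ladder system* is a sequence $\langle c_\delta:\delta\in S\rangle$, where $S\subseteq S^\lambda_\kappa$ is stationary and $c_\delta$ is a club of $\delta$ of order type $\kappa$.

It *guesses clubs* if every club of $\lambda$ includes some $c_\delta$. It is *slim* if for every $\alpha<\lambda$ the family
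$$\mathcal R_\alpha=\{c_\delta\cap\alpha:\delta\in S,\ \alpha\in\mathrm{nacc}(c_\delta)\}$$
has size $<\lambda$.

**3.2 Claim.** *For every ladder system there is a club $D\subseteq\lambda$ such that the sets*
$$c^D_\delta=\{\sup(D\cap\gamma):\gamma\in c_\delta\}\setminus\{0\}\qquad(\delta\in S\cap\mathrm{acc}(D))$$
*form a ladder system that guesses clubs. If the original system is slim, so is the new one.*

*Proof.* The map $\gamma\mapsto\sup(D\cap\gamma)$ is weakly increasing and continuous. So $c^D_\delta\subseteq D$ is a club of $\delta$ of order type $\kappa$.

Given $\alpha\in\mathrm{nacc}(c^D_\delta)$, let $\gamma$ be the first member of $c_\delta$ sent to $\alpha$. Then $\gamma\in\mathrm{nacc}(c_\delta)$ and $\gamma\le\min(D\setminus(\alpha+1))$, and $c_\delta\cap\gamma$ determines $c^D_\delta\cap\alpha$. So slimness is preserved.

If no $D$ gives guessing, build decreasing clubs $\langle D_i:i\le\kappa^+\rangle$ such that $D_{i+1}$ includes no $c^{D_i}_\delta$. Take $\delta\in S\cap\mathrm{acc}(D_{\kappa^+})$. For each $\gamma\in c_\delta$, the ordinals $\sup(D_i\cap\gamma)$, $i<\kappa^+$, weakly decrease and so are eventually constant. Hence $c^{D_i}_\delta=c^{D_{i+1}}_\delta\subseteq D_{i+1}$ for some $i<\kappa^+$, a contradiction. $\square_{3.2}$

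**3.3 Claim.** *There is a slim ladder system.*

*Proof. Case 1: $\lambda=\kappa^{++}$.* Write each $\alpha<\lambda$ as an increasing continuous union of sets $A(\alpha,i)$, $i<\kappa^+$, of size $\le\kappa$.

Let $\delta\in S^\lambda_\kappa$. For each $\alpha<\delta$, we have $A(\delta,i)\cap\alpha=A(\alpha,i)$ for a club of $i$. So for some $i$ the set $A=A(\delta,i)$ is unbounded in $\delta$ and satisfies $A\cap\alpha=A(\alpha,i)$ for all $\alpha\in A$.

Let $\tau=\mathrm{otp}(A)<\kappa^+$. Take the members of $A$ whose positions lie in the range of $e_\tau$, and let $c_\delta$ be their closure in $\delta$. If $\alpha\in\mathrm{nacc}(c_\delta)$, then $\alpha\in A$, so $c_\delta\cap\alpha$ is determined by $(\alpha,i,\tau)$. Thus $|\mathcal R_\alpha|\le\kappa^+$.

*Case 2: $\lambda>\sigma=\kappa^{++}$.* By 3.2 there is a ladder system $\langle d_\gamma:\gamma\in T\rangle$ on $\sigma$ that guesses clubs. List all the sets
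$$e_\beta[d_\gamma\cap\zeta]\qquad(\beta\in S^\lambda_\sigma,\ \gamma\in T,\ \zeta<\sigma)$$
as $\langle x_i:i<\lambda\rangle$, with $x_0=\emptyset$. Call $c$ *fast* if $c\cap\alpha\in\{x_i:i<\alpha\}$ for all $\alpha\in\mathrm{nacc}(c)$.

Let $S$ be the set of $\delta\in S^\lambda_\kappa$ having a fast club of order type $\kappa$, and choose one such club $c_\delta$ for each. Then $|\mathcal R_\alpha|\le|\alpha|$, so we need only show that $S$ meets a given club $E$.

Choose an increasing continuous sequence $\langle\delta_\zeta:\zeta\le\sigma\rangle$ in $E\setminus\{0\}$ with the following property. For each $\gamma\in T$, if $\{\delta_\varepsilon:\varepsilon\in d_\gamma,\ \varepsilon\le\zeta\}$ occurs in the list, then it occurs before $\delta_{\zeta+1}$. This is possible because $\sigma<\lambda$.

Put $\beta=\delta_\sigma$. The club $\{\zeta<\sigma:e_\beta(\zeta)=\delta_\zeta\}$ includes some $d_\gamma$. Then $c=\{\delta_\zeta:\zeta\in d_\gamma\}$ is a club of $\delta_\gamma$ of order type $\kappa$. If $\alpha$ immediately follows $\delta_\zeta$ in $c$, then $c\cap\alpha=e_\beta[d_\gamma\cap(\zeta+1)]$ occurs in the list, and so occurs before $\delta_{\zeta+1}\le\alpha$. Hence $c$ is fast and $\delta_\gamma\in S\cap E$. $\square_{3.3}$

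**3.4 Conclusion.** *There is a slim ladder system $\langle c_\delta:\delta\in S\rangle$ that guesses clubs. Its domain is a stationary subset of $S^\lambda_\kappa$ belonging to $I[\lambda]$.*

*Proof.* Apply 3.3 and then 3.2. For each $\alpha$, the initial segments of members of $\mathcal R_\alpha$ form a family of size $<\lambda$. Every proper initial segment of $c_\delta$ appears in one of these families with $\alpha<\delta$. So they witness $S\in I[\lambda]$.

For the formulation in [Sh 420, 1.6], take $\mathcal R_\alpha$ as the $\alpha$-th family, adding $c_\alpha$ when $\alpha\in S$. $\square_{3.4}$
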